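\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fk{\mathfrak k}
\def\fZ{\mathfrak Z}
\def\gl{\mathfrak{gl}}
\def\M{\mathcal M}
\def\tM{\widetilde{\mathcal M}}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\G{\mathcal G}
\def\Whit{\mathcal W}
\def\rH{{\rm H}}
\def\GL{{\rm GL}}
\def\Hom{{\rm Hom}}
\def\Coh{{\rm Coh}}
\def\Sym{{\rm Sym}}
\def\tr{{\rm tr}}
\def\diag{{\rm diag}}
\def\autc{{\rm Aut}(\C)}
\def\du{{\sf v}}

\title[Critical values of Rankin--Selberg $L$-functions]{A short proof of the algebraicity of critical values of Rankin--Selberg $L$-functions for $\GL_n\times\GL_{n-1}$}
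\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{\bf Introduction and statement of the result}

Raghuram \cite{rag} proved that the critical values of a Rankin--Selberg $L$-function for $\GL_n\times\GL_{n-1}$ over a number field $F$ are algebraic multiples of a product of periods, provided the two representations are cohomological with compatible weights. The deepest step, the nonvanishing of a pairing at infinity, is quoted there from Sun \cite{sun}. This article gives a simpler proof of the whole theorem, that step included. We deduce the nonvanishing from one identity between differential operators on a flag variety, and we prove that identity by testing it on a finite-dimensional representation. Real and complex places, and all weights, are treated at once.

\subsection{\bf The theorem}
Let $G_k={\rm Res}_{F/\Q}\GL_k$. For a dominant integral weight $\mu$, let $\M_\mu$ be the algebraic representation of $G_k$ of highest weight $\mu$, and let $\Coh(G_k,\mu^\du)$ be the set of cuspidal automorphic representations that have cohomology with coefficients in the dual $\M_\mu^\du$. To a member $\Pi$ of this set are attached a number field $\Q(\Pi)$, conjugates ${}^\sigma\Pi\in\Coh(G_k,{}^\sigma\!\mu^\du)$ for $\sigma\in\autc$, and the periods $p^\epsilon(\Pi)$ of Raghuram and Shahidi \cite{rs}. Here $\epsilon$ is a family of signs indexed by the set $S_r$ of real places. The definitions are recalled in \ref{sec:cohomology}. We write ${\sf w}(\mu)$ for the purity weight, $\omega_\Pi$ for the central character, $\G$ for the Gauss sum and $L_f$ for the finite part of an $L$-function.

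Given $\Pi\in\Coh(G_n,\mu^\du)$ and $\Sigma\in\Coh(G_{n-1},\lambda^\du)$, define signs $\epsilon$ and $\eta$ by
\begin{equation}\label{eqn:signs}
\epsilon_v\eta_v=(-1)^n,\qquad
\begin{cases}
\epsilon_v=\omega_{\Pi_v}(-1)(-1)^{{\sf w}(\mu)/2}&\text{if $n$ is odd,}\\
\eta_v=\omega_{\Sigma_v}(-1)(-1)^{{\sf w}(\lambda)/2}&\text{if $n$ is even.}
\end{cases}
\end{equation}
Put $\epsilon_m=(-1)^m$. The following is \cite[Thm.\,1.1]{rag}.

\begin{thm}\label{thm:main}
Let $n\geq2$, $\Pi\in\Coh(G_n,\mu^\du)$ and $\Sigma\in\Coh(G_{n-1},\lambda^\du)$. Suppose that
\begin{equation}\label{eqn:comp}
\Hom_{G_{n-1}}(\M_\mu^\du,\M_{\lambda+m_0})\neq0\quad\text{for some }m_0\in\Z,
\end{equation}
and let $\tfrac12+m\in\tfrac12+\Z$ be critical for $L(s,\Pi\times\Sigma)$. There are nonzero constants $p_\infty^{\epsilon,\eta}(\cdot,\cdot)$, depending only on the weights and signs displayed, such that the product
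$$
P_m(\Pi,\Sigma)=
\begin{cases}
p^{\epsilon_m\epsilon}(\Pi)\,p^{\eta}(\Sigma)\,\G(\omega_{\Sigma_f})\,p_\infty^{\epsilon,\eta}(\mu+m,\lambda)&\text{if $n$ is even,}\\
p^{\epsilon}(\Pi)\,p^{\epsilon_m\eta}(\Sigma)\,\G(\omega_{\Sigma_f})\,p_\infty^{\epsilon,\eta}(\mu,\lambda+m)&\text{if $n$ is odd}
\end{cases}
$$
satisfies, for every $\sigma\in\autc$,
$$
\sigma\left(\frac{L_f(\tfrac12+m,\Pi\times\Sigma)}{P_m(\Pi,\Sigma)}\right)
=\frac{L_f(\tfrac12+m,{}^\sigma\Pi\times{}^\sigma\Sigma)}{P_m({}^\sigma\Pi,{}^\sigma\Sigma)}.
$$
In particular, $L_f(\tfrac12+m,\Pi\times\Sigma)/P_m(\Pi,\Sigma)$ lies in the compositum $\Q(\Pi,\Sigma)$ of $\Q(\Pi)$ and $\Q(\Sigma)$.
\end{thm}

As in Kazhdan--Mazur--Schmidt \cite{kms}, Mahnkopf \cite{mah} and \cite{rag}, we read the Rankin--Selberg integral as a cup product. The cup product is then the $L$-value times a contribution from infinity, and the difficulty is to show that this contribution is not zero.

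The representation at infinity contains a module $V$ of delta functions along a closed orbit in the flag variety of $G_n\times G_{n-1}$. The contribution from infinity is, up to normalization, the zeta integral of an explicit vector $w_0\in V$. We show in Prop.\,\ref{prop:span} that
$$
V=\C w_0+\h V,
$$
where $\h$ is the Lie algebra of the diagonal $G_{n-1}$. So no nonzero $\h$-invariant functional on $V$ can vanish at $w_0$. The equality is easy over the open set where $\h$ spans the tangent bundle. This set is the complement of a divisor $\Delta=0$, so on the whole variety the equality holds after multiplication by a power of $\Delta$. The identity mentioned above, Prop.\,\ref{prop:divide}, says that this multiplication can be undone modulo $\h$.

\subsection{\bf Relation with earlier proofs}
Sun's proof \cite{sun} uses the multiplicity one theorem of Aizenbud--Gourevitch \cite{ag} and Sun--Zhu \cite{sz}, a positivity theorem for matrix coefficients, the convergence of their integrals, and an analysis of Cartan and PRV components of tensor products. None of these is needed here. At complex places, Ishii--Miyazaki \cite{im} gave another proof by computing the zeta integrals. Li--Liu--Sun \cite{lls} and Jin--Liu--Sun \cite{jls} compare the pairing for general weights with the pairing for trivial weights. This gives information on the constants $p_\infty$ beyond Thm.\,\ref{thm:main}, which we do not recover.

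The closest work is in two recent preprints of Januszewski, which use the same geometric realization of $V$ and also avoid \cite{ag,sz}. In \cite{jan1} he proves that the module is generated modulo $\h$ by its minimal $K$-type, and that invariant functionals on it are unique up to scalars; for $\GL_3(\R)\times\GL_2(\R)$ this goes back to Kasten--Schmidt \cite{ks}. The \emph{statement} of Prop.\,\ref{prop:span} is therefore essentially his. His proof uses the Hodge filtration, Koszul complexes and a localization theorem, together with a description of the non-open orbits and a suitable cocharacter for each. In \cite{jan2} he restricts to the open orbit, controls the boundary by a vanishing theorem for generic twists, and compares two holomorphic families of functionals. Both papers cover more general situations than ours, and neither treats the passage to cohomology.

What is new here is the proof through Prop.\,\ref{prop:divide}, which requires no knowledge of the boundary orbits and no second functional. The passage to cohomology is then immediate, because $w_0$ is by construction a value of a cochain. The splitting used in Prop.\,\ref{prop:divide} is the one in the localization theorem of Beilinson--Bernstein \cite{bb}. The idea that translation acts on invariant functionals through scalars determined by infinitesimal characters appears in work of Harris, Kobayashi and Speh; see \cite{kosp}. Restriction to an open orbit was used earlier in branching problems by Oshima \cite{osh}. At the finite places we follow \cite{lls} in working with the whole zeta functional, which removes the special Whittaker vectors of \cite{rag}.

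\bigskip
\noindent{\Small{\it Note to the reader:} The results quoted without proof are the analytic theory of the zeta integrals (\ref{sec:zeta}), the general facts on cuspidal cohomology that underlie the definition of the periods (\ref{sec:cohomology}), the realization of the representation at infinity on the flag variety (\ref{sec:realization}), and classical representation theory and invariant theory. No result of \cite{rag}, \cite{sun}, \cite{jan1} or \cite{jan2} is used.}

\section{\bf Algebraicity of Rankin--Selberg $L$-values}

\subsection{\bf Notation and preliminaries}

\subsubsection{\bf Groups}
Let $F$ have $r_1$ real and $r_2$ complex places, and let $\A$ be the ad\`ele ring of $\Q$. Let $U_k\subset G_k$ be the upper triangular unipotent subgroup. In $G_k(\R)$ put $C_k={\rm SO}(k)^{r_1}\times{\rm U}(k)^{r_2}$ and $K_k=\R_+^\times C_k$. The component group $\{\pm1\}^{S_r}$ of $G_k(\R)$ is generated by the elements $\delta_v=\diag(-1,1,\dots,1)\in\GL_k(F_v)$ for $v\in S_r$. Put
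$$
G=G_n\times G_{n-1},\qquad C=C_n\times C_{n-1},\qquad K=K_n\times K_{n-1}.
$$
Embed $H=G_{n-1}$ in $G_n$ by $\jmath(h)=\diag(h,1)$ and in $G$ by $h\mapsto(\jmath(h),h)$, and let $C_H=C_{n-1}\subset H(\R)$. Gothic letters denote complexified Lie algebras. Thus $\g=\prod_\iota\gl_n(\C)\times\gl_{n-1}(\C)$, where $\iota$ runs over the embeddings $F\to\C$. With $b_k=r_1\lfloor k^2/4\rfloor+r_2k(k-1)/2$ we have
$$
b:=b_n+b_{n-1}=r_1\,n(n-1)/2+r_2(n-1)^2=\dim\h/\fc_H.
$$
Fix a real generator $\xi$ of $\wedge^b(\h/\fc_H)$. On symmetric matrices of size $n-1$, conjugation by $\delta_v$ has the eigenvalue $-1$ with multiplicity $n-2$. Hence
\begin{equation}\label{eqn:orientation}
\delta_v\xi=(-1)^n\xi.
\end{equation}

\subsubsection{\bf Weights}
A weight is a family $\mu=(\mu^\iota)_\iota$, and $\M_\mu=\bigotimes_\iota\M_{\mu^\iota}$. Fix a model over $\Q$ of each irreducible representation of $\GL_k$, using the same space for all its twists by powers of $\det$. For $\sigma\in\autc$ put $({}^\sigma\!\mu)^{\sigma\circ\iota}=\mu^\iota$. Applying $\sigma$ to coordinates and moving the factor $\iota$ to position $\sigma\circ\iota$ gives a $\sigma$-linear $G_k(\Q)$-isomorphism $\M_\mu\to\M_{{}^\sigma\!\mu}$, and likewise for the duals.

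By the classical branching law, $\M_\mu\otimes\M_\lambda$ has a nonzero $H$-invariant vector if and only if
$$
-\mu^\iota_{n+1-j}\ \geq\ \lambda_j^\iota\ \geq\ -\mu^\iota_{n-j}\qquad\text{for all $\iota$ and all $1\leq j\leq n-1$.}
$$
We then write $\mu^\du\succ\lambda$. This relation is preserved by $\autc$. Choose once and for all a nonzero rational invariant vector for each such pair of weights of $\GL_n$ and $\GL_{n-1}$, and let $\cT\in\M_\mu\otimes\M_\lambda$ be the tensor product of these vectors over $\iota$. Then $\sigma$ carries the vector $\cT$ of $(\mu,\lambda)$ to that of $({}^\sigma\!\mu,{}^\sigma\!\lambda)$. We also regard $\cT$ as a functional on $\M_\mu^\du\otimes\M_\lambda^\du$.

\subsubsection{\bf Gauss sums}
Let $\psi$ be the standard character of $F\backslash\A_F$. The cyclotomic character gives an element $t_\sigma\in\widehat\Z^\times$ with $\sigma(\psi(x))=\psi(t_\sigma x)$ for all finite ad\`eles $x$. For the finite part $\chi$ of an algebraic Hecke character, put $\G(\chi)=\int_{\widehat{\mathcal O}_F^\times}\chi(u)^{-1}\psi(yu)\,du\neq0$. Here $du$ has total mass one, and the finite id\`ele $y$ generates the inverse of the product of the conductor and the different. The substitution $u\mapsto t_\sigma^{-1}u$ gives
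\begin{equation}\label{eqn:gauss}
\sigma(\G(\chi))=\sigma(\chi(t_\sigma))\,\G({}^\sigma\!\chi).
\end{equation}

\subsection{\bf Rankin--Selberg integrals}

\subsubsection{\bf The analytic theory}\label{sec:zeta}
Whittaker models $\Whit(\cdot)$ are taken with respect to $\psi$ on $G_n$ and $\psi^{-1}$ on $G_{n-1}$. At infinity they consist of the vectors that are finite under the maximal compact subgroup. At finite places, the Haar measures on $H$ and $U_{n-1}$ give the integral points volume one. On $H(\R)$ we use the measure determined by $\xi$ and by ${\rm vol}(C_H)=1$, and on $U_{n-1}(\R)$ the one for which $U_{n-1}(\Q)\backslash U_{n-1}(\A)$ has volume one. The local zeta integrals are
$$
\Psi_v(s,W_v,W'_v)=\int W_v(\jmath(h))\,W'_v(h)\,|\det h|^{s-1/2}\,dh,
$$
taken over $\GL_{n-1}(F_v)$ modulo its upper triangular unipotent subgroup. Write $L_v(s)=L(s,\Pi_v\times\Sigma_v)$. We use the following facts.
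\begin{enumerate}
\item[(Z1)] For $v$ finite, the integrals span $L_v(s)\,\C[q_v^{s},q_v^{-s}]$ \cite[Thm.\,2.7]{jpss}. For almost all $v$ the normalized spherical vectors give $L_v(s)$ \cite{cog}.
\item[(Z2)] For $v$ archimedean, the ratios $\Psi_v(s,W_v,W_v')/L_v(s)$ are entire and have no common zero \cite[Sect.\,2]{jac}.
\item[(Z3)] If cusp forms $\varphi\in\Pi$ and $\varphi'\in\Sigma$ have Whittaker functions $\otimes W_v$ and $\otimes W'_v$, then
$\int_{H(\Q)\backslash H(\A)}\varphi(\jmath(h))\varphi'(h)|\det h|^{s-1/2}dh$
is entire, and it equals $\prod_v\Psi_v(s,W_v,W'_v)$ for ${\rm Re}(s)\gg0$ \cite{cog}.
\end{enumerate}

\subsubsection{\bf The finite places}
Let $t_{\sigma,k}=\diag(t_\sigma^{1-k},\dots,t_\sigma^{-1},1)$. The formula ${}^\sigma W(g)=\sigma(W(t_{\sigma,k}\,g))$ defines $\sigma$-linear isomorphisms $\Whit(\Pi_f)\to\Whit({}^\sigma\Pi_f)$ and $\Whit(\Sigma_f)\to\Whit({}^\sigma\Sigma_f)$, with $k=n$ and $k=n-1$ respectively. Define a bilinear form on $\Whit(\Pi_f)\times\Whit(\Sigma_f)$ by
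$$
Z(W,W')=\G(\omega_{\Sigma_f})\prod_{v\nmid\infty}\left.\frac{\Psi_v(s,W_v,W'_v)}{L_v(s)}\right|_{s=1/2}.
$$

\begin{lem}\label{lem:finite}
The form $Z$ is nonzero, and $\sigma(Z(W,W'))=Z({}^\sigma W,{}^\sigma W')$.
\end{lem}

\begin{proof}
The first assertion follows from (Z1). For the second, expand $\Psi_v$ as a Laurent series in $T=q_v^{1/2-s}$, and let $\sigma$ act on the coefficients. Each coefficient is a finite sum of values of $W_v(\jmath(h))W'_v(h)$ times rational volumes, because on a set where $|\det h|$ is constant, $W_v\circ\jmath$ has compact support modulo the unipotent subgroup. Since $t_{\sigma,n}=\jmath(t_\sigma^{-1}t_{\sigma,n-1})$, the measure-preserving substitution $h\mapsto t_\sigma t_{\sigma,n-1}^{-1}h$ gives
$$
\Psi_v({}^\sigma W_v,{}^\sigma W'_v)=\sigma(\omega_{\Sigma_v}(t_\sigma))\cdot\sigma(\Psi_v(W_v,W'_v)).
$$
By (Z1), $L_v$ is the unique generator with leading term $1$ of the span of these series. So $\sigma(L_v)$ is the local factor of ${}^\sigma\Pi_v\times{}^\sigma\Sigma_v$, and the Laurent polynomials $\Psi_v/L_v$ satisfy the same relation. Put $T=1$, multiply over $v$, and use (\ref{eqn:gauss}).
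\end{proof}

\subsection{\bf Cuspidal cohomology and periods}\label{sec:cohomology}
In this subsection $\Pi\in\Coh(G_k,\mu^\du)$, with $k\geq 1$ arbitrary.

\subsubsection{\bf The representation at infinity}
The following facts are standard; see \cite[Sect.\,3.5]{clo} and \cite[II.3.1 and III.5.1]{bw}.
\begin{enumerate}
\item[(C1)] The sum ${\sf w}(\mu)=\mu_i^\iota+\mu^{\bar\iota}_{k+1-i}$ is independent of $i$ and $\iota$, and $\Pi_\infty$ is essentially tempered. Put $a_i^\iota=\mu_i^\iota+\frac{k+1}2-i$. At the place defined by $\iota$, the Langlands parameter restricted to $\C^\times$ is the sum over $i$ of the characters $z^p\bar z^q$ with $(p,q)=(a_i^\iota,a^{\bar\iota}_{k+1-i})$.
\item[(C2)] The complex $\Hom_{K_k}(\wedge^\bullet(\g_k/\fk_k),\Whit(\Pi_\infty)\otimes\M_\mu^\du)$ has zero differential and vanishes in degrees below $b_k$. If $k$ is even, its term of degree $b_k$ contains each character $\epsilon$ of $\{\pm1\}^{S_r}$ exactly once. If $k$ is odd, this term is a line, whose character $\epsilon_v=\omega_{\Pi_v}(-1)(-1)^{{\sf w}(\mu)/2}$ is read off from the action of $-1$.
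\end{enumerate}
The weight $\mu$ and any $\epsilon$ occurring in (C2) determine $\Pi_\infty$. For each such $(\mu,\epsilon)$ fix a generator $[\Pi_\infty]^\epsilon$ of the $\epsilon$-eigenline. Write $\Pi(m)=\Pi\otimes|\det|^m$, which has weight $\mu+m$. As in \cite{rs}, the generators are chosen so that $[\Pi(m)_\infty]^\epsilon=|\det|^m[\Pi_\infty]^{\epsilon_m\epsilon}$.

\subsubsection{\bf The periods}
For a neat open compact subgroup $R\subset G_k(\A_f)$, the representation $\M_\mu^\du$ defines a local system $\tM_\mu^\du$ on the oriented manifold $S_k=G_k(\Q)\backslash G_k(\A)/K_kR$. The level $R$ will always be small enough to fix the vectors in use. For $W\in\Whit(\Pi_f)$, replace the Whittaker functions in $[\Pi_\infty]^\epsilon\otimes W$ by the corresponding cusp forms. This gives a closed form on $S_k$ with values in $\tM_\mu^\du$, whose class we denote by $\cF_\Pi^\epsilon(W)$.

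Every $\sigma\in\autc$ acts on cohomology through the coefficients, commuting with the Hecke operators and with $\{\pm1\}^{S_r}$. By Clozel \cite[Thms.\,3.13 and 3.19]{clo}, it carries the classes of $\Pi$ to those of a representation ${}^\sigma\Pi\in\Coh(G_k,{}^\sigma\!\mu^\du)$, and the field $\Q(\Pi)$ fixed by the stabilizer of $(\Pi_f,\mu)$ is a number field. In particular, the signs (\ref{eqn:signs}) are the same for all conjugates. By definition \cite[Def./Prop.\,3.3]{rs}, the periods are any nonzero numbers such that
\begin{equation}\label{eqn:periods}
\sigma\left(\frac{\cF_\Pi^\epsilon(W)}{p^\epsilon(\Pi)}\right)=\frac{\cF^\epsilon_{{}^\sigma\Pi}({}^\sigma W)}{p^\epsilon({}^\sigma\Pi)}\qquad\text{for all $\sigma$ and $W$.}
\end{equation}

The function $e(g)=|\det g|\,{\rm N}_{F/\Q}(\det g_\infty)^{-1}$ on $G_k(\A)$ is locally constant with rational values. Multiplication by $e^m$ is therefore an isomorphism $\tM_\mu^\du\to\tM^\du_{\mu+m}$ that commutes with $\sigma$. It takes $\cF_\Pi^{\epsilon_m\epsilon}(W)$ to $\cF^\epsilon_{\Pi(m)}(|\det|^mW)$. As $W\mapsto|\det|^mW$ also commutes with $\sigma$, we may take
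\begin{equation}\label{eqn:twist}
p^\epsilon({}^\sigma\Pi(m))=p^{\epsilon_m\epsilon}({}^\sigma\Pi)\qquad\text{for all }\sigma.
\end{equation}

\subsubsection{\bf Compact supports}\label{sec:compact}
Cusp forms decrease rapidly, and rapidly decreasing forms compute cohomology with compact supports \cite[Sect.\,5]{bor}. So $\cF_\Pi^\epsilon(W)$ is naturally a class in $\rH_c^{b_k}(S_k,\tM_\mu^\du)$. We recall why (\ref{eqn:periods}) still holds there.

Let $[\Pi]$ denote the generalized eigenspace of the unramified Hecke operators for the eigenvalues of $\Pi$. Cohomology is computed by automorphic forms and decomposes according to cuspidal support \cite{fra,fs}. By \cite[Thm.\,4.4]{js}, no other cuspidal support has the eigenvalues of $\Pi$. Hence, for all $q$,
$$
\rH^q(S_k,\tM_\mu^\du)[\Pi]=\rH^q(\g_k,K_k;\Pi_\infty\otimes\M_\mu^\du)\otimes\Pi_f^R.
$$
Apply Poincar\'e duality to both sides of this formula for $\Pi^\du$. It shows that $\rH_c^q[\Pi]$ and $\rH^q[\Pi]$ have the same dimension. The map $\rH_c^q[\Pi]\to\rH^q[\Pi]$ is onto, so it is bijective. It commutes with $\sigma$, and the claim follows.

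\subsection{\bf The archimedean places}
From now on $\Pi$ and $\Sigma$ are as in Thm.\,\ref{thm:main}.

\subsubsection{\bf Critical points}
A point of $\tfrac12+\Z$ is critical if it is a pole neither of $L_\infty(s,\Pi\times\Sigma)$ nor of $L_\infty(1-s,\Pi^\du\times\Sigma^\du)$. The next lemma is due to Kasten--Schmidt \cite{ks} at real places and to Raghuram \cite{rag} in general. One computation covers both kinds of places.

\begin{lem}\label{lem:critical}
Under (\ref{eqn:comp}), the point $\tfrac12+m$ is critical if and only if $\mu^\du\succ\lambda+m$.
\end{lem}

\begin{proof}
Put $p_{ij}^\iota=\mu_i^\iota+\lambda_j^\iota+n-i-j+\tfrac12$. These half-integers decrease with $i$. So $\mu^\du\succ\lambda+m$ says exactly that $p_{ij}^\iota+m$ is positive for $i+j\leq n$ and negative for $i+j>n$.

By (C1), the parameters of the $\Pi_v\times\Sigma_v$ restrict to sums of the characters $z^p\bar z^q$ with $(p,q)=(p_{ij}^\iota,p^{\bar\iota}_{n+1-i,n-j})$. In each such pair, exactly one member has the sum of its two indices at most $n$. Call it $p^+$ and call the other $p^-$. By (\ref{eqn:comp}) we have $p^+>-m_0>p^-$. In particular $p\neq q$, so at a real place the parameter is a sum of representations induced from $\C^\times$. Thus the two $L$-factors have the same sets of poles as $\prod\Gamma(s+p^+)$ and $\prod\Gamma(1-s-p^-)$. Both products are finite at $\tfrac12+m$ if and only if $p^++m>0>p^-+m$ for all pairs.
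\end{proof}

\subsubsection{\bf The pairing at infinity}
Assume until \ref{sec:all} that $\mu^\du\succ\lambda$. Put
$$
\pi=\Whit(\Pi_\infty)\otimes\Whit(\Sigma_\infty),\qquad M=\M_\mu\otimes\M_\lambda.
$$
By Lem.\,\ref{lem:critical} and (Z2), the product of the archimedean zeta integrals at $s=\tfrac12$ is a well-defined nonzero functional $\Psi_\infty$ on $\pi$. It is invariant under $\h$ and under the elements $\delta_v\in H(\R)$. Define
$$
\wp:\Hom_K(\wedge^b(\g/\fk),\pi\otimes M^\du)\longrightarrow\C,\qquad\wp(c)=(\Psi_\infty\otimes\cT)(c(\xi)).
$$
The rest of this subsection proves Sun's nonvanishing theorem:

\begin{thm}\label{thm:nonvanishing}
For the signs (\ref{eqn:signs}), we have $\wp([\Pi_\infty]^\epsilon\wedge[\Sigma_\infty]^\eta)\neq0$.
\end{thm}

\subsubsection{\bf A closed orbit in the flag variety}\label{sec:realization}
Let $X$ be the flag variety of $G(\C)$, with the Zariski topology. Note that $\dim X=[F:\Q](n-1)^2=\dim\h$. Let $\theta$ be the Cartan involution of $\g$ with fixed algebra $\fc$. Let $Y^*$ be the conjugate transpose of $Y\in\g$, taken in each factor, and let $\tr$ be the sum of the traces of all the factors. Both $\theta$ and $*$ preserve $\h$. The following statement is also in \cite[Lem.\,2.1]{sun}.

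\begin{lem}\label{lem:transverse}
There is a $\theta$-stable Borel subalgebra $\fb$ with $\g=\h\oplus\fb$.
\end{lem}

\begin{proof}
The matrix $J_k=\sqrt{-1}\sum_{j<k}(E_{j,j+1}-E_{j+1,j})$ is Hermitian and has the last basis vector $e_k$ as a cyclic vector. So its eigenvalues are real and distinct. Let $J\in\fc$ have the component $(J_n,-J_{n-1})$ at every $\iota$. Then $\tr(J\h)=0$. The sum $\fb$ of the eigenspaces of ${\rm ad}\,J$ with eigenvalues $a\geq0$ is a $\theta$-stable Borel subalgebra. If $Y=\sum_{a\geq0}Y_a$ lies in $\h\cap\fb$, then
$$
0=\tr(J[Y,Y^*])=\tr([J,Y]Y^*)=\sum_{a\geq0}a\,\tr(Y_aY_a^*).
$$
Hence $[J,Y]=0$. Each $\gl_n$-component of $Y$ thus commutes with $J_n$ and kills $e_n$, so $Y=0$. Now count dimensions.
\end{proof}

Let $o\in X$ be the point $\fb$, and let $Q$ be its orbit under the complexification of $C$. This orbit is smooth and irreducible, and it is closed because $\fb\cap\fc$ is a Borel subalgebra of $\fc$. Let $N$ be its normal bundle. Each $Y\in\g$ gives a vector field on $X$, and hence a section $\overline Y$ of $N$, which is zero for $Y\in\fk$. Splitting $\g=\h\oplus\fb$ into eigenspaces of $\theta$ gives
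\begin{equation}\label{eqn:tangent}
\fc_H\xrightarrow{\ \sim\ }T_oQ,\qquad\h/\fc_H\xrightarrow{\ \sim\ }N_o.
\end{equation}
In particular $Q$ has codimension $b$.

Let $\cL$ be the $G(\C)$-equivariant line bundle with $\Gamma(X,\cL)=M$, and consider the local cohomology group
$$
V=\rH^b_Q(X,\cL).
$$
The functor $\rH_Q^b(X,\cdot)$ is defined on all sheaves of vector spaces. So $\C$-linear maps between line bundles, such as the operators of $\g$, induce maps on it. We have $V=\Gamma(X,\cV)$ for the quasi-coherent sheaf $\cV=\cH_Q^b(\mathcal O_X)\otimes\cL$, and similarly for any other line bundle. If $t_1,\dots,t_b$ are local equations of $Q$, the local sections of $\cV$ are the polar parts $f/t_1^{a_1}\cdots t_b^{a_b}$, with $f\in\cL$ and all $a_i\geq1$. The order $\sum(a_i-1)$ defines an exhaustive filtration $0=\cV_{-1}\subset\cV_0\subset\cV_1\subset\cdots$ by coherent sheaves, with $K$-equivariant identifications
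\begin{equation}\label{eqn:graded}
\cV_j/\cV_{j-1}=\Sym^jN\otimes\wedge^bN\otimes\cL|_Q.
\end{equation}
An element $Y\in\g$ maps $\cV_{j-1}$ into $\cV_j$, and acts on the graded sheaf as multiplication by $\overline Y$.

We use the standard geometric realization of the tempered cohomological representations:
\begin{enumerate}
\item[(C3)] $V$ is isomorphic to a $(\g,C)$-submodule of $\pi$.
\end{enumerate}
Indeed, the duality theorem of Hecht--Mili\v ci\'c--Schmid--Wolf \cite{hmsw} identifies $V$ with a module cohomologically induced from a $\theta$-stable Borel subalgebra, having the infinitesimal character of $M$. By Vogan--Zuckerman \cite[Sects.\,5 and 6]{vz}, these modules, one for each $C$-conjugacy class of such subalgebras, are the irreducible $(\g,C)$-summands of $\pi$. We fix an embedding $V\subset\pi$.

\subsubsection{\bf Division by an invariant section}
Let $\fZ$ be the centre of the enveloping algebra $\cU(\g)$. The next lemma is a form of the classical description of the $\GL_{n-1}$-invariants in $\cU(\gl_n)$.

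\begin{lem}\label{lem:invariants}
$\cU(\g)^H\subset\fZ+\h\,\cU(\g)$.
\end{lem}

\begin{proof}
The graded space of $\cU(\g)/\h\,\cU(\g)$ is the ring of polynomial functions on $\h^\perp$, the orthogonal complement of $\h$ for the trace form. By induction on the degree, it suffices to show that every $H$-invariant polynomial on $\h^\perp$ extends to a $G$-invariant polynomial on $\g$. We may consider one $\iota$ at a time. Then $\h^\perp$ consists of the pairs $(A,-B)$ with $A=\left(\begin{smallmatrix}B&x\\y&a\end{smallmatrix}\right)$. By the first fundamental theorem of invariant theory, its $\GL_{n-1}$-invariants are generated by $a$, the $\tr(B^j)$ and the $yB^jx$. The identity
$$
\frac{\det(t-A)}{\det(t-B)}=t-a-\sum_{j\geq0}yB^jx\;t^{-j-1}
$$
shows that all of these are polynomials in the coefficients of the characteristic polynomials of $A$ and $B$.
\end{proof}

Recall that $\cL$ has the nonzero $H$-invariant section $\cT$. This is how the compatibility of the weights enters the next proposition, which is the main step of the article.

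\begin{prop}\label{prop:divide}
Let $\cA$ be an equivariant line bundle on $X$ with a nonzero $H$-invariant global section $\Delta$. There are a $\C$-linear, $\h$-equivariant map of sheaves $D:\cL\otimes\cA\to\cL$ and an element $u\in\h\,\cU(\g)$ such that
$$
D(f\Delta)=f+uf\qquad\text{for every local section $f$ of $\cL$.}
$$
\end{prop}

For example, take $X=\mathbb P^1$ with $\h$ spanned by $\Delta=t\partial_t$, with $\cL$ trivial and with $\cA$ the tangent bundle. Then $D(g\,\partial_t)=g'-tg''$ satisfies $D(f\Delta)=f-(t\partial_t)^2f$.

\begin{proof}
Index the equivariant line bundles $\cL_\nu$ by weights, in such a way that $\Gamma(X,\cL_\nu)$ has highest weight $\nu$ when $\nu$ is dominant. The algebra $\fZ$ acts on the sheaf $\cL_\nu$ by a character. In particular the Casimir element $\Omega$ acts by $\gamma(\nu)=|\nu+\rho|^2-|\rho|^2$, where $\rho$ is half the sum of the positive roots.

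Write $\cL=\cL_\kappa$ and $\cA=\cL_\alpha$, and put $E=\Gamma(X,\cA)$. Both $\kappa$ and $\alpha$ are dominant. Multiplication of sections is a $\g$-equivariant surjection of sheaves
$$
\cL\otimes_\C E\longrightarrow\cL\otimes\cA.
$$
A Borel-stable flag in $E$ gives an equivariant filtration of its kernel with quotients $\cL_{\kappa+\nu}$, where $\nu$ runs with multiplicity over the weights of $E$ other than $\alpha$. For these weights $|\nu|\leq|\alpha|$ and $(\kappa+\rho,\alpha-\nu)>0$, so $\gamma(\kappa+\nu)<\gamma(\kappa+\alpha)$. The element
$$
z=\prod_{\nu}\frac{\Omega-\gamma(\kappa+\nu)}{\gamma(\kappa+\alpha)-\gamma(\kappa+\nu)}\ \in\ \fZ
$$
therefore kills the kernel and acts as the identity on $\cL\otimes\cA$. So $z$ is idempotent on $\cL\otimes_\C E$, and $fe\mapsto z(f\otimes e)$ is a well-defined $\g$-equivariant map $\cL\otimes\cA\to\cL\otimes_\C E$.

Give $M$ and $E$ Hermitian inner products for which $Y^*$ is adjoint to $Y$. Since $\h^*=\h$, the functionals $\langle\cdot,\cT\rangle$ and $\langle\cdot,\Delta\rangle$ are $H$-invariant. Composing the map just defined with $1\otimes\langle\cdot,\Delta\rangle$ gives an $\h$-equivariant map $D_0:\cL\otimes\cA\to\cL$. If $\sum z_i'\otimes z_i''$ is the coproduct of $z$, then
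$$
D_0(f\Delta)=\Big(\sum_i\langle z_i''\Delta,\Delta\rangle\,z_i'\Big)f.
$$
The element in parentheses lies in $\cU(\g)^H$, because $z$, $\Delta$ and $\langle\cdot,\Delta\rangle$ are $H$-invariant. By Lem.\,\ref{lem:invariants} there are $\beta\in\C$ and $u_0\in\h\,\cU(\g)$ such that $D_0(f\Delta)=\beta f+u_0f$ for all $f$.

It remains to see that $\beta\neq0$, for then $D=D_0/\beta$ and $u=u_0/\beta$ will do. Take $f=\cT$ and pair with $\cT$. The term with $u_0$ drops out, and we get
$$
\beta\,\|\cT\|^2=\langle z(\cT\otimes\Delta),\cT\otimes\Delta\rangle=\|z(\cT\otimes\Delta)\|^2.
$$
The second equality holds because $z$, a real polynomial in $\Omega$, is a self-adjoint idempotent on $M\otimes E$. Finally $z(\cT\otimes\Delta)\neq0$, since its image under multiplication is $\cT\Delta$, a product of two nonzero sections on an irreducible variety.
\end{proof}

\subsubsection{\bf The coinvariants of $V$}
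By (\ref{eqn:graded}), $V$ contains $\Gamma(Q,\wedge^bN\otimes\cL|_Q)$. So there is a natural $K$-equivariant map $c_0:\wedge^b(\g/\fk)\to\Hom(M,V)=V\otimes M^\du$, given by
$$
c_0(Y_1\wedge\dots\wedge Y_b)(f)=\overline Y_1\wedge\dots\wedge\overline Y_b\otimes f|_Q.
$$
Put $w_0=c_0(\xi)(\cT)\in V$.

\begin{prop}\label{prop:span}
$V=\C w_0+\h V$.
\end{prop}

\begin{proof}
Let $\cA$ be the top exterior power of the tangent bundle of $X$. The wedge product of the vector fields from a basis of $\h$ is a section $\Delta$ of $\cA$, and it is $H$-invariant because $H$ is unimodular. The $H$-stable open set $O=\{\Delta\neq0\}$ contains $o$ by Lem.\,\ref{lem:transverse}, and it is affine because $\cA$ is ample.

We first work over $O$. There $\h$ spans the tangent bundle, so it spans $N$. As $O$ is affine, (\ref{eqn:graded}) gives $\cV_j(O)=\cV_{j-1}(O)+\h\cV_{j-1}(O)$ for $j\geq1$. Next, $\cV_0(O)$ is a locally finite representation of the connected compact group $C_H$, so it is the sum of its invariants and $\fc_H\cV_0(O)$. The invariants are sections of a line bundle on $Q\cap O$. By (\ref{eqn:tangent}), the orbit of $o$ under the complexification of $C_H$ is dense in $Q$, so an invariant section is determined by its value at $o$. Now $w_0$ is invariant, and $w_0(o)\neq0$: the image of $\xi$ in $\wedge^bN_o$ is nonzero by (\ref{eqn:tangent}), and $\cT(o)\neq0$ because $H(\C)o$ is dense in $X$. Therefore
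$$
\cV(O)=\C w_0+\h\cV(O).
$$

Let $w\in V$. Over $O$ we can write $w-aw_0=\sum_iY_iw_i$, with $a\in\C$, $Y_i\in\h$ and $w_i\in\cV(O)$. Multiplication by $\Delta$ commutes with $\h$. Since $\cV$ is quasi-coherent, for large $r$ the sections $w_i\Delta^r$ extend to global sections $\widetilde w_i$ of $\cV\otimes\cA^r$. After increasing $r$ we have
$$
(w-aw_0)\Delta^r=\sum_iY_i\widetilde w_i\qquad\text{in }\ \Gamma(X,\cV\otimes\cA^r)=\rH_Q^b(X,\cL\otimes\cA^r).
$$
Take $D$ and $u$ from Prop.\,\ref{prop:divide} for the section $\Delta^r$ of $\cA^r$. That proposition is an identity between maps of sheaves, so it remains true after applying $\rH_Q^b(X,\cdot)$. Hence
$$
w-aw_0=\sum_iY_i\,D\widetilde w_i-u(w-aw_0)\ \in\ \h V.\qedhere
$$
\end{proof}

\subsubsection{\bf Proof of Theorem~\ref{thm:nonvanishing}}
One of $n$ and $n-1$ is odd. So the standard maximal compact subgroup of $G(\R)$ is generated by $C$, central elements, and the elements $\delta_v\in H(\R)$. The irreducible module $\pi$ is therefore the sum of the translates of $V$ by products of the $\delta_v$. As $\Psi_\infty$ is nonzero and invariant under the $\delta_v$, it is nonzero on $V$. It kills $\h V$, so Prop.\,\ref{prop:span} gives
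$$
\wp(c_0)=\Psi_\infty(w_0)\neq0.
$$
By (C2), the domain of $\wp$ has as a basis the cochains $[\Pi_\infty]^{\epsilon'}\wedge[\Sigma_\infty]^{\eta'}$ in which the signs of the factor of odd rank are as in (\ref{eqn:signs}), and those of the other factor are arbitrary. By (\ref{eqn:orientation}) we have $\wp(\delta_vc)=(-1)^n\wp(c)$. So $\wp$ kills such a cochain unless $\epsilon'_v\eta'_v=(-1)^n$ for all $v\in S_r$. Only $(\epsilon',\eta')=(\epsilon,\eta)$ is left, and $\wp$ must be nonzero there. \qed

\medskip
We can now define
$$
p_\infty^{\epsilon,\eta}(\mu,\lambda)=\wp([\Pi_\infty]^\epsilon\wedge[\Sigma_\infty]^\eta)^{-1}.
$$
With the choices made above, this number depends only on $\mu$, $\lambda$, $\epsilon$ and $\eta$.

\subsection{\bf Proof of Theorem~\ref{thm:main}}

\subsubsection{\bf The global pairing}
We still assume $\mu^\du\succ\lambda$. Using Lem.\,\ref{lem:finite}, choose $W$ and $W'$ with $Z(W,W')\neq0$. Take a level for $S_n$ that fixes $W$, and a level $R$ for $S_{n-1}$ that fixes $W'$ and is carried into the first by $\jmath$. The manifold
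$$
\widetilde S=H(\Q)\backslash H(\A)/C_HR
$$
has dimension $b$ and is oriented by $\xi$. It has a projection $\phi:\widetilde S\to S_{n-1}$ and a proper map $\jmath:\widetilde S\to S_n$ (see \cite{ash,kms}). For $\vartheta\in\rH_c^{b_n}(S_n,\tM_\mu^\du)$ and $\vartheta'\in\rH^{b_{n-1}}(S_{n-1},\tM_\lambda^\du)$, put
$$
\langle\vartheta,\vartheta'\rangle={\rm vol}(R)\int_{\widetilde S}\cT(\jmath^*\vartheta\cup\phi^*\vartheta').
$$
Pull-back, cup product, $\cT$ and evaluation on the fundamental class all commute with $\sigma$, and ${\rm vol}(R)$ is rational. Hence
\begin{equation}\label{eqn:pairing}
\sigma\langle\vartheta,\vartheta'\rangle=\langle\sigma\vartheta,\sigma\vartheta'\rangle.
\end{equation}

\subsubsection{\bf The value at $s=\tfrac12$}
The pairing of $\cF_\Pi^\epsilon(W)$ with $\cF_\Sigma^\eta(W')$ is computed by integrating the wedge product of the rapidly decreasing forms that define them. By our choice of measures, it is the integral (Z3) at $s=\tfrac12$ for the element of $\Pi\otimes\Sigma$ with Whittaker function
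$$
(1\otimes\cT)\big(([\Pi_\infty]^\epsilon\wedge[\Sigma_\infty]^\eta)(\xi)\big)\otimes W\otimes W'.
$$
The archimedean places contribute $p_\infty^{\epsilon,\eta}(\mu,\lambda)^{-1}$, and the finite places contribute $L_f(\tfrac12,\Pi\times\Sigma)\,Z(W,W')/\G(\omega_{\Sigma_f})$. Dividing by the periods, we obtain
\begin{equation}\label{eqn:identity}
\left\langle\frac{\cF_\Pi^\epsilon(W)}{p^\epsilon(\Pi)},\frac{\cF_\Sigma^\eta(W')}{p^\eta(\Sigma)}\right\rangle=\frac{L_f(\tfrac12,\Pi\times\Sigma)}{P_0(\Pi,\Sigma)}\;Z(W,W').
\end{equation}
The same identity holds for ${}^\sigma\Pi$, ${}^\sigma\Sigma$, ${}^\sigma W$ and ${}^\sigma W'$. The left side is $\autc$-equivariant by (\ref{eqn:periods}), \ref{sec:compact} and (\ref{eqn:pairing}). The nonzero factor $Z(W,W')$ is equivariant by Lem.\,\ref{lem:finite}. So the remaining factor is equivariant. This is the identity of the theorem for $m=0$, and it holds for every choice of periods satisfying (\ref{eqn:periods}).

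\subsubsection{\bf The other critical values}\label{sec:all}
Now assume only (\ref{eqn:comp}), and let $\tfrac12+m$ be critical. By Lem.\,\ref{lem:critical} we have $\mu^\du\succ\lambda+m$, or equivalently $(\mu+m)^\du\succ\lambda$. Apply the case just proved to $(\Pi(m),\Sigma)$ if $n$ is even, and to $(\Pi,\Sigma(m))$ if $n$ is odd. The factor of odd rank is unchanged, and hence so are the signs (\ref{eqn:signs}). The Gauss sum is unchanged because $|\cdot|$ is trivial on units. The $L$-value at $\tfrac12$ of the new pair is $L_f(\tfrac12+m,\Pi\times\Sigma)$, and by (\ref{eqn:twist}) its product $P_0$ is $P_m(\Pi,\Sigma)$. The same is true for all conjugates, which proves the identity of Thm.\,\ref{thm:main}.

Finally, suppose that $\sigma$ fixes $\Q(\Pi,\Sigma)$. Then it fixes $\mu$, $\lambda$, $\Pi_f$ and $\Sigma_f$, and so by strong multiplicity one it fixes $\Pi$ and $\Sigma$. It therefore fixes $L_f(\tfrac12+m,\Pi\times\Sigma)/P_m(\Pi,\Sigma)$, which consequently lies in $\Q(\Pi,\Sigma)$. \qed

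\end{document}
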